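\documentclass{amsart}

\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Zl{{\Z_\ell}}
\def\Ql{{\Q_\ell}}
\def\Gm{{\mathbb{G}_m}}
\def\M{{\mathcal M}}
\def\G{{\Gamma}}
\def\w{{\omega}}
\def\p{{\mathfrak p}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\fu{{\mathfrak u}}
\def\fsp{{\mathfrak{sp}}}
\def\Kbar{\overline{K}}
\def\Cbar{\overline{C}}
\def\Jbar{\overline{J}}
\def\Xbar{\overline{X}}
\def\GSp{{\mathrm{GSp}}}
\def\Sp{{\mathrm{Sp}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Inn{\operatorname{Inn}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\cl{\operatorname{cl}}
\newcommand\alt{\operatorname{alt}}

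\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The density theorem for the cycle $C-C^-$]
{A short proof of the Hain--Matsumoto density theorem for the cycle $C-C^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of Hain and
Matsumoto \cite{HM} that decides, in terms of the cycle $C-C^-$, when the Galois
action on the unipotent fundamental group of a curve is as large as it can be.

Let $K$ be a subfield of $\C$ with absolute Galois group $G_K$, and let $\ell$
be a prime. Let $C$ be a smooth, projective, geometrically connected curve of
genus $g\ge 3$ over $K$, with jacobian $J$, and let $\xi\in C(K)$. A bar will
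denote base change to $\Kbar$. Put
$$
H_\Zl = H^1(\Cbar,\Zl(1)) \quad\text{and}\quad
L_\Zl = (\Lambda^3 H_\Zl)(-1) = H^{2g-3}(\Jbar,\Zl(g-1)).
$$
Multiplication by the polarization $q$ makes $H_\Zl$ a submodule of $L_\Zl$.
Write $C_\xi$ and $C_\xi^-$ for the images of $C$ in $J$ under
$z\mapsto z-\xi$ and $z\mapsto\xi-z$. The $\ell$-adic Abel--Jacobi map takes the
cycles $(2g-2)\xi-K_C$ and $C_\xi-C_\xi^-$ to classes
$$
\kappa\in H^1(G_K,H_\Zl)\quad\text{and}\quad \mu\in H^1(G_K,L_\Zl).
$$
Let $\nu$ be the image of $\mu$ in $H^1(G_K,L_\Zl/H_\Zl)$.

Let $S$ be the surface $C(\C)$ and $\G$ the mapping class group of $(S,\xi)$.
Let $\p$ be the Lie algebra of the unipotent completion of $\pi_1(S,\xi)$ over
$\Ql$, and let $\p_m$ be its largest quotient of nilpotency class $m$. Both
$G_K$ and $\G$ act on $\p$. We write
$$
\rho : G_K\to\Aut\p, \qquad \theta:\G\to\Aut\p
$$
for these actions, and $\rho^m$, $\theta^m$ for the actions on $\p_m$. Thus
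$\rho^1$ is the usual representation $G_K\to\GSp(H_\Ql)$. The following is
\cite[Thm.~1]{HM}.

\begin{bigtheorem}
\label{th:aut}
Assume that the $\ell$-adic cyclotomic character of $K$ has infinite image.
Then these statements are equivalent:
\begin{enumerate}
\item $\theta(\G)$ lies in the Zariski closure of $\rho(G_K)$.
\item $\theta^2(\G)$ lies in the Zariski closure of $\rho^2(G_K)$.
\item $\rho^1(G_K)$ is Zariski dense in $\GSp(H_\Ql)$, and neither $\kappa$ nor
$\nu$ is a torsion class.
\end{enumerate}
\end{bigtheorem}

The outer actions on $\p$ and the class $\nu$ are also defined when $C$ has no
rational point. Our argument gives the corresponding result \cite[Thm.~2]{HM}
as well.

\begin{bigtheorem}
\label{th:out}
Keep the assumption on $K$, but allow $C(K)$ to be empty. Then these statements
are equivalent:
\begin{enumerate}
\item In $\Out\p$, the image of the mapping class group of $S$ lies in the
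Zariski closure of the image of $G_K$.
\item The same holds in $\Out\p_2$.
\item $\rho^1(G_K)$ is Zariski dense in $\GSp(H_\Ql)$, and $\nu$ is not a
torsion class.
\end{enumerate}
\end{bigtheorem}

The proof in \cite{HM} constructs universal cycle classes over the moduli stack
of curves, computes the cohomology groups that contain them, and compares two
weighted completions. It depends on Johnson's computation of the abelianization
of the Torelli group \cite{johnson:h1}, on Borel's vanishing theorem for the
cohomology of $\Sp_{2g}(\Z)$, and on results from \cite{hain:torelli}. The later
papers known to us, such as \cite{BLLS,CEL,ELS}, quote the theorems of \cite{HM}
and do not reprove them.

We use none of those tools. In Section~\ref{sec:cycles} we relate $\kappa$ and
$\mu$ to $\rho^2$ by evaluating one triple cup product, on the curve $C$ itself,
in three ways. In Section~\ref{sec:top} we find the abelianized unipotent
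radical of the closure of $\theta^m(\G)$ by applying highest weight theory to
one bounding pair map. The theorems then follow from a comparison of two graded
Lie algebras. From the theory of the Torelli group we take only a set of
generators and the action of one generator on $\p_2$. The moduli stack enters
only through the fact that $G_K$ normalizes the closure of $\theta^m(\G)$.

\begin{remark}
Several ideas are borrowed from earlier work.
\begin{enumerate}
\item[(a)] Proposition~\ref{prop:HP} is the rational form of the $\ell$-adic
Harris--Pulte Theorem \cite[Thm.~3]{HM}, together with the $\ell$-adic form of a
result of Pulte \cite[Cor.~6.7]{pulte}. The integral form is not needed, and we
do not reprove it. Our proof carries over to \'etale cohomology the description
of the Johnson homomorphism by triple cup products \cite{johnson:survey}, in the
version due to Kawazumi and Morita \cite{KM}. Formula (\ref{eq:square}) has a
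topological antecedent in \cite{morita}, and $\kappa$ is obtained from the
self-intersection of the diagonal in a similar way in \cite[\S2]{ELS}.

\item[(b)] Proposition~\ref{prop:radical} is a known consequence of
\cite{johnson:h1}; see \cite{hain:torelli}. It has a much shorter proof than
Johnson's theorem because the module in question is algebraic from the outset.
The handle pushing subgroups used in that proof go back to \cite{johnson:fg}.
Lemma~\ref{lem:rigid} is a case of a theorem of Raghunathan \cite{raghunathan},
and we prove it by the method of Steinberg \cite{steinberg}.

\item[(c)] The first step in the proof of Lemma~\ref{lem:kummer} is a standard
argument of Kummer theory; see \cite[Thm.~2.1]{hardouin}. Grading by a lifted
central cocharacter, as in Lemma~\ref{lem:lift}, is the device that underlies
weighted completion \cite{HM:weighted}.
\end{enumerate}
\end{remark}

\section{Conventions and Preliminaries}

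Algebraic groups and vector spaces are over $k=\Ql$. We write $H$ and $L$ for
$H_\Zl\otimes k$ and $L_\Zl\otimes k$, and $\Sp$ and $\GSp$ for $\Sp(H)$ and
$\GSp(H)$. From now on $\kappa$, $\mu$ and $\nu$ have coefficients in $H$, $L$
and $L/H$. As $G_K$ is compact, a class vanishes after this change of
coefficients exactly when it was torsion before. A sign $\pm$ depends only on
conventions, and its value will never matter.

We use the Levi decomposition in the following form \cite{mostow}. An extension
of a reductive group by a unipotent group $U$ splits, and any two splittings are
conjugate under $U(k)$.

\subsection{Linear algebra}
\label{sec:linear}

Identify $H$ with $H_1(S,k)=\p_1$. Let $\w:\Lambda^2H\to k(1)$ be the
intersection form, where $\GSp$ acts on $k(1)$ by the multiplier. In a
symplectic basis, $q=\sum a_i\wedge b_i$. The kernel of $\p_2\to\p_1$ is
$\Gr^2=\Lambda^2H/kq$. Choose a splitting $\p_2=H\oplus\Gr^2$ of vector spaces.
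Then
$$
\Aut\p_2=E\rtimes\GSp,\qquad E=\Hom(H,\Gr^2),
$$
where $(\epsilon,s)$ acts by $(x,y)\mapsto(sx,\,sy+\epsilon(sx))$. For $m\ge2$
the kernel of $\Aut\p_m\to\GSp$ is unipotent.

Define $\GSp$-linear maps $c:L\to H$ and $f:L\to E$ by
\begin{align*}
c(x\wedge y\wedge z)&=\w(y,z)\,x+\w(z,x)\,y+\w(x,y)\,z,\\
f(x\wedge y\wedge z)&=\w(x,\cdot)\,[y,z]+\w(y,\cdot)\,[z,x]+\w(z,\cdot)\,[x,y].
\end{align*}
The module $L$ is the direct sum of $q\wedge H$ and $\ker c$. These are the
first and third fundamental representations of $\Sp$, so they are the only
non-zero proper submodules of $L$.

If $f(t)=0$, then the interior product of $t$ with any linear form is a multiple
of $q$. Such a product is a degenerate bivector, so it vanishes, and $t=0$. We
therefore regard $L$ as a submodule of $E$ by means of $f$. Note that
$f(q\wedge x)=[\,\cdot\,,x]$, so that $\Inn\p_2=q\wedge H$.

\subsection{Monodromy groups}
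\label{sec:monod}

Let $G_m$ and $M_m$ be the Zariski closures of $\rho^m(G_K)$ and $\theta^m(\G)$
in $\Aut\p_m$. They map onto $G_n$ and $M_n$ for $n\le m$. Statement (i) of
Theorem~\ref{th:aut} says that $M_m\subseteq G_m$ for all $m$, and (ii) says
this for $m=2$. Since $\G$ maps onto $\Sp_{2g}(\Z)$, there is an exact sequence
$$
1\to U_m\to M_m\to\Sp\to1
$$
with $U_m$ unipotent. In particular $M_m$ is connected.

We also need the standard fact that \emph{$G_m$ normalizes $M_m$}. Indeed, $\rho$
factors through the monodromy action of the fundamental group of the moduli
stack $\M_g^1$ of pointed curves over $K$. The normal subgroup
$\pi_1(\M_g^1\otimes\Kbar)$ is the profinite completion of $\G$, and it acts by
the continuous extension of $\theta$ \cite{oda}. Its image therefore has Zariski
closure $M_m$.

\section{Cycle Classes and the Johnson Class}
\label{sec:cycles}

Write $\rho^2(\sigma)=(\tau_\sigma,\rho^1(\sigma))$. Then
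$\sigma\mapsto\tau_\sigma$ is a cocycle. Its class $\tau\in H^1(G_K,E)$ is the
\emph{Johnson class}.

\begin{proposition}
\label{prop:HP}
We have $f(\mu)=\pm2\tau$ and $c(\mu)=\pm\kappa$.
\end{proposition}

\subsection{Integration along the fiber}

Let $X$ be a smooth, projective, geometrically connected variety of dimension
$d$ over $K$. For a $k$-representation $V$ of $G_K$ with a stable lattice $V_0$,
we write $H^i(X,V)$ for
$\Q\otimes\varprojlim H^i_{\text{\'et}}(X,V_0/\ell^n)$. This is cohomology of
$X$, not of $\Xbar$. The restriction of a class $z$ to $\Xbar$ is denoted by
$\bar z$. The facts that follow hold modulo $\ell^n$ and pass to the limit.

If $z\in H^i(X,V)$ and $\bar z=0$, the Hochschild--Serre spectral sequence
assigns to $z$ a class
$$
e(z)\in H^1(G_K,H^{i-1}(\Xbar,V)).
$$
When $z$ is the class $\cl(Z)$ of a homologically trivial cycle, $e(z)$ is the
Abel--Jacobi class of $Z$, up to sign \cite[Lem.~9.4]{jannsen}. When $z$ is
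pulled back from $H^1(G_K,V)$, we have $e(z)=z$.

The Gysin map of $X\to\Spec K$,
$$
\int_X:H^{2d+1}(X,V)\to H^1(G_K,V(-d)),
$$
is $e$ followed by the trace map of $\Xbar$. As the spectral sequence is
multiplicative,
\begin{equation}
\label{eq:pair}
\int_X z\cup y=\pm\langle e(z),\bar y\rangle\qquad\text{if }\bar z=0,
\end{equation}
where the brackets denote the Poincar\'e pairing of $\Xbar$. For a closed
embedding $j:Y\to X$ of such varieties, the projection formula reads
\begin{equation}
\label{eq:proj}
\int_X\cl(jY)\cup y=\int_Y j^*y.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:HP}}

The origin gives a splitting $\pi_1(J)=\pi_1(\Jbar)\rtimes G_K$. Projection to
$\pi_1(\Jbar)$, followed by the map to $H$, is a cocycle. Its class
$u\in H^1(J,H)$ vanishes at the origin and changes sign under the inversion of
$J$, and $\bar u\in\Hom(H,H)$ is the identity. We also write $u$ for its
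pullback to $C$ along $z\mapsto z-\xi$. We shall compute the class
$$
t=\int_C u\cup u\cup u\in H^1(G_K,H^{\otimes3}(-1))
$$
in three ways.

\smallskip
\emph{The cycle $C_\xi-C_\xi^-$.} Since $u^3$ changes sign under inversion,
(\ref{eq:proj}) gives $\int_J\cl(C_\xi-C_\xi^-)\cup u^3=2t$. As a map on
$H_3(\Jbar,k)=\Lambda^3H$, the class $\bar u^3$ is the antisymmetrization
$\alt:\Lambda^3H\to H^{\otimes3}$, the signed sum over all six permutations. So
(\ref{eq:pair}) gives
\begin{equation}
\label{eq:t}
\alt(\mu)=\pm2t.
\end{equation}

\smallskip
\emph{The Johnson class.} The point $\xi$ gives a splitting
$\pi_1(C)=\pi_1(\Cbar)\rtimes G_K$. For an element $x=\gamma\sigma$, write
$\log\gamma=(u(x),w(x))$ in $\p_2=H\oplus\Gr^2$. The first component is the
cocycle that represents $u$. If $x'=\gamma'\sigma'$, then
$xx'=\gamma\,\sigma(\gamma')\,\sigma\sigma'$, and the Baker--Campbell--Hausdorff
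formula gives
$$
w(xx')=w(x)+\sigma w(x')+\tau_\sigma(\sigma u(x'))+\tfrac12[u(x),\sigma u(x')].
$$
The last two terms are cup products of cocycles, and the formula says that their
sum is a coboundary. Hence
$$
[u,u]=-2\,\tau(u)\quad\text{in }H^2(C,\Gr^2).
$$
Here $[u,u]$ and $\tau(u)$ are the images of $u\cup u$ and $\tau\cup u$ under
the bracket and under evaluation. Multiply on the left by $u$ and integrate,
using (\ref{eq:pair}) with $z=\tau$ and $y=u\cup u$. The trace of
$\bar u\cup\bar u$ is $\pm\sum(a_i\otimes b_i-b_i\otimes a_i)$, so
$$
(1\otimes[\ ,\ ])\,t
=\pm2\sum_i\big(a_i\otimes\tau(b_i)-b_i\otimes\tau(a_i)\big).
$$
Identify $H(-1)\otimes\Gr^2$ with $E$ by $x\otimes y\mapsto\w(x,\cdot)\,y$. Then
the sum on the right becomes $\tau$, and $(1\otimes[\ ,\ ])\circ\alt$ becomes
$2f$. Now (\ref{eq:t}) gives $f(\mu)=\pm2\tau$.

\smallskip
\emph{The class $\kappa$.} Let $u_1$ and $u_2$ be the two pullbacks of $u$ to
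$C\times C$, and let $D=\Delta-\xi\times C-C\times\xi$, where $\Delta$ is the
diagonal. By the K\"unneth decomposition of the diagonal, the class
$\eta=\w(u_1\cup u_2)\mp\cl(D)$ has $\bar\eta=0$ for one choice of sign. Both of
its terms vanish on the axes $\xi\times C$ and $C\times\xi$. Restriction to the
axes identifies $H^1(\Cbar\times\Cbar)$ with $H^1(\Cbar)^2$, so $e(\eta)=0$.
Thus $\eta$ comes from $\Spec K$, and restriction to $(\xi,\xi)$ shows that
$\eta=0$. (This argument is valid modulo each $\ell^n$.) On the diagonal we
obtain
\begin{equation}
\label{eq:square}
\w(u\cup u)=\pm\cl(K_C+2\xi).
\end{equation}
By (\ref{eq:proj}), $\int_C\cl(\xi)\cup u=\xi^*u=0$. So by (\ref{eq:pair}),
$$
(1\otimes\w)\,t=\pm\int_C\cl\big((2g-2)\xi-K_C\big)\cup u=\pm\kappa.
$$
Since $(1\otimes\w)\circ\alt=2c$, (\ref{eq:t}) gives $c(\mu)=\pm\kappa$. \qed

\section{Topological Computations}
\label{sec:top}

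In this section we prove the following.

\begin{proposition}
\label{prop:radical}
For $m\ge2$, the homomorphism $U_m\to E$ given by the action on $\p_2$ has image
$L$ and kernel $[U_m,U_m]$.
\end{proposition}

\subsection{A bounding pair map}

Choose disjoint non-separating simple closed curves $d$ and $d'$ that cut $S$
into a piece $\Sigma$ of genus $1$ and a piece $\Sigma'$ of genus $g-2$, with
$\xi$ in the interior of $\Sigma'$. Choose a symplectic basis in which $a_1$ is
the class of $d$, the classes $a_2,b_2$ come from $\Sigma$, and $a_3,\dots,b_g$
come from $\Sigma'$. Put
$$
W=\langle a_2,b_2\rangle,\qquad W'=\langle a_3,b_3,\dots,a_g,b_g\rangle.
$$
Let $\phi=T_dT_{d'}^{-1}\in\G$, where $T$ denotes a Dehn twist. We use two
classical facts.
\begin{enumerate}
\item[(A)] The kernel of $\G\to\Sp_{2g}(\Z)$ is generated by the conjugates of
$\phi$. This is Johnson's form \cite{johnson:gen} of the Birman--Powell theorem;
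see also \cite{hatcher-margalit}.
\item[(B)] $\theta^2(\phi)=\pm f(a_1\wedge a_2\wedge b_2)\in E$. This is a direct
computation in $\pi_1(S,\xi)$; see \cite{johnson:homom} or \cite[\S6.6]{FM}.
\end{enumerate}

\subsection{Rigidity of the symplectic group}

\begin{lemma}
\label{lem:rigid}
Let $P$ be an extension of $\Sp$ by a vector group $V$. If the inclusion of
$\Sp_{2g}(\Z)$ in $\Sp$ lifts to a homomorphism $s:\Sp_{2g}(\Z)\to P(k)$ with
Zariski dense image, then $V=0$.
\end{lemma}

\begin{proof}
The group $\Sp_{2g}(\Z)$ is generated by the elementary matrices
$\exp e_\alpha$, one for each root $\alpha$. Their images under $s$ are
unipotent, so the elements $X_\alpha=\log s(\exp e_\alpha)$ generate $\Lie P$.
If $\beta\neq-\alpha$, then $e_\alpha$ and $e_\beta$ lie in the Lie algebra of
the unipotent subgroup $N$ attached to some system of positive roots. As $N$ is
the Malcev completion of $N(\Z)$, the restriction of $s$ to $N(\Z)$ extends to a
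homomorphism $N\to P$ of algebraic groups. Hence $[X_\alpha,X_\beta]$ is given
by the same formula as $[e_\alpha,e_\beta]$.

Put $Y_\alpha=[X_\alpha,X_{-\alpha}]$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$. For
$\beta\neq\pm\alpha$, the Jacobi identity gives
$$
[Y_\alpha,X_\beta]=\beta(h_\alpha)X_\beta.
$$
Every root $\beta$ is a sum of two roots $\gamma,\delta\neq\pm\beta$, and then
$X_\beta$ is a multiple of $[X_\gamma,X_\delta]$. So the displayed formula holds
for $\beta=\pm\alpha$ too, and $\Lie P$ is perfect and is spanned by the
$X_\alpha$ and $Y_\alpha$. An element of $V$ must then have the form
$\sum r_\alpha Y_\alpha$ with $\sum r_\alpha h_\alpha=0$, and so it commutes
with every $X_\beta$. Therefore $\Lie P\cong\fsp\times V$, which is perfect only
if $V=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:radical}}

The vector group $A=U_m/[U_m,U_m]$ is an algebraic representation of $\Sp$. Let
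$v\in A$ be the class of $\theta^m(\phi)$. Identify $\fsp$ with $\Sym^2H$, so
that the twist about a curve of class $x$ acts as $\exp(x^2)$. Let $h\in\fsp$ be
the element with $ha_1=a_1$ and $hb_1=-b_1$ that vanishes on $W\oplus W'$.

\smallskip
\emph{Step 1: $v$ generates $A$.} Let $A'$ be the submodule generated by $v$.
Then $M_m$ has a quotient that is an extension of $\Sp$ by $A/A'$. By (A), the
homomorphism from $\G$ to this quotient factors through $\Sp_{2g}(\Z)$. So
$A'=A$ by Lemma~\ref{lem:rigid}.

\smallskip
\emph{Step 2: $v$ is annihilated by $\Sym^2(W+ka_1)$ and $\Sym^2(W'+ka_1)$.}
Twists about simple closed curves in $\Sigma$ or $\Sigma'$ commute with $\phi$.
Hence $x^2v=0$ whenever $x$ is the class of such a curve. These classes include
$a_1$, and $y$ and $y+a_1$ for every primitive integral $y$ in $W$ or in $W'$.
Their squares span the two spaces.

\smallskip
\emph{Step 3: $v$ lies in an $h$-stable subspace $B$ on which $h$ has
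eigenvalues in $\{-1,0,1\}$.} Remove from $S$ a one-holed torus in the interior
of $\Sigma$ that carries $W$. Let $\G'$ be the mapping class group of what
remains, fixing $\xi$ and the boundary. It maps to $\G$, and its image in $\Sp$
is Zariski dense in $\Sp(W^\perp)$. Capping the boundary with a disk gives a
closed surface $S'$ of genus $g-1$. Let $\Pi$ be the kernel of the homomorphism
from $\G'$ to the mapping class group of $(S',\xi)$. It acts trivially on $H$.
It contains $\phi$, because $d$ and $d'$ bound an annulus in $S'-\xi$.

By the Birman exact sequence \cite[\S4.2]{FM}, $\Pi$ is an extension of
$\pi_1(S'-\xi)$ by the group generated by the boundary twist, which is central
in $\G'$. So there is an exact sequence of $\G'$-modules
$$
k\to H_1(\Pi,k)\to W^\perp\to0.
$$
The image $B$ of $H_1(\Pi,k)$ in $A$ is thus an $\Sp(W^\perp)$-submodule that
contains $v$, and each of its composition factors is $k$ or $W^\perp$. Since
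$h\in\fsp(W^\perp)$, the claim follows.

\smallskip
\emph{Step 4: $\dim A\le\dim L$.} Let $V$ be the irreducible representation of
$\Sp$ with highest weight $\lambda_1\ge\dots\ge\lambda_g\ge0$, and let
$\psi:A\to V$ be a non-zero equivariant map. By Step~1, $\psi(v)$ is non-zero
and determines $\psi$. Some element of $\G$ exchanges $d$ and $d'$, and so takes
$v$ to $-v$. Hence $V$ is not trivial.

By Step~2, $\psi(v)$ is annihilated by $a_1\cdot(ka_1+W+W')$, which is the sum
of the eigenspaces of $\operatorname{ad}h$ with positive eigenvalue. Since $V$
is irreducible, $\psi(v)$ lies in the top eigenspace of $h$ on $V$, whose
eigenvalue is $\lambda_1$. Step~3 now forces $\lambda_1=1$. Thus $V$ is the
primitive part of $\Lambda^{j+1}H$ for some $j$ with $0\le j\le g-1$, and
$$
\psi(v)=a_1\wedge y\quad\text{with }y\in\Lambda^j(W\oplus W')\text{ primitive}.
$$
By Step~2 again, $y$ is invariant under $\Sp(W)\times\Sp(W')$.

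The invariants in $\Lambda^\bullet(W\oplus W')$ have the basis
$q_W^r\wedge q_{W'}^s$ with $0\le r\le1$ and $0\le s\le g-2$, where $q_W$ and
$q_{W'}$ are the symplectic bivectors. For $j\le g-1$, their dimension $n_j$ in
degree $j$ is therefore $1$ if $j=0$, is $2$ if $j$ is even and positive, and is
$0$ otherwise. By the Lefschetz decomposition, the primitive invariants have
dimension $n_j-n_{j-2}$. This is $1$ for $j=0,2$ and $0$ otherwise. So only the
first and third fundamental representations can occur in $A$, each at most once.

\smallskip
\emph{Step 5.} The element $a_1\wedge a_2\wedge b_2$ lies neither in $\ker c$
nor, as $g\ge3$, in $q\wedge H$. It therefore generates $L$. By Step~1 and (B),
the image of $A\to E$ is $L$. By Step~4, this map is injective. \qed

\section{Proof of the Density Theorem}
\label{sec:density}

\subsection{The Galois image in $\Aut\p_2$}

\begin{lemma}
\label{lem:kummer}
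Suppose that $G_1=\GSp$. Then $R=G_2\cap E$ is a submodule of $L$. It lies in
$\ker c$ if and only if $\kappa=0$, and in $q\wedge H$ if and only if $\nu=0$.
Consequently $R=L$ if and only if $\kappa\neq0$ and $\nu\neq0$.
\end{lemma}

\begin{proof}
As $R$ is normal in $G_2$, it is a $\GSp$-submodule of $E$. Let $R'$ be any
submodule of $E$. Then $R\subseteq R'$ exactly when the image of $G_2$ in
$(E/R')\rtimes\GSp$ is a Levi subgroup, that is, a conjugate of $\GSp$ by an
element of $E/R'$. Since $\rho^2(G_K)$ is dense in $G_2$, this happens exactly
when $\tau$ vanishes in $H^1(G_K,E/R')$.

By Proposition~\ref{prop:HP}, $2\tau=\pm f(\mu)$. Taking $R'=L$ shows that
$R\subseteq L$. If $R'\subseteq L$, then $L/R'$ is a direct summand of $E/R'$, so
$R\subseteq R'$ if and only if $\mu$ vanishes in $H^1(G_K,L/R')$. For
$R'=q\wedge H$ the image of $\mu$ is $\nu$. For $R'=\ker c$ it is
$c(\mu)=\pm\kappa$.
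\end{proof}

\subsection{From $\p_2$ to $\p_m$}

\begin{lemma}
\label{lem:lift}
Let $m\ge2$, and let $G$ be a closed subgroup of $\Aut\p_m$ that normalizes
$M_m$. If $G$ maps onto $\GSp$ and its image in $\Aut\p_2$ contains $L$, then
$G$ contains $M_m$.
\end{lemma}

\begin{proof}
The center of a Levi subgroup of $G$ is a copy of $\Gm$ that acts on $H$ by
scalar multiplication. It defines a grading of $\p_m$ for which $\p_m$ is
generated in degree $1$. It also grades $\Der\p_m$, in degrees $\ge0$. The
derivations that act trivially on $\p_j$ are those of degree $\ge j$. Thus the
part of degree $0$ embeds in $\Lie\GSp$, and the part of degree $1$ embeds in
$E$.

This $\Gm$ normalizes both $G$ and $M_m$, so their Lie algebras $\g$ and $\m$
are graded subalgebras of $\Der\p_m$. By hypothesis $\g_0$ consists of all
derivations of degree $0$, and $\g_1\supseteq L$. The Lie algebra of $U_m$ is
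$\fu=\m_{\ge1}$, and Proposition~\ref{prop:radical} says that $\m_1=L$ and
$\m_{\ge2}=[\fu,\fu]$. By induction on the degree, $\m$ is generated by $\m_0$
and $\m_1$. Hence $\m\subseteq\g$. As $M_m$ is connected, $M_m\subseteq G$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:aut}}

Clearly (i) implies (ii). Assume (ii). Then $G_1$ contains $\Sp$. The multiplier
of $\rho^1$ is the cyclotomic character, whose image is infinite, so
$G_1=\GSp$. Moreover $G_2$ contains $U_2$, which is $L$ by
Proposition~\ref{prop:radical}. Lemma~\ref{lem:kummer} now gives (iii).

Assume (iii). Then $G_2$ contains $L$ by Lemma~\ref{lem:kummer}. For each
$m\ge2$ the group $G_m$ normalizes $M_m$ (Section~\ref{sec:monod}), so it
contains $M_m$ by Lemma~\ref{lem:lift}. This is (i). \qed

\section{The Un-pointed Case}

When $C(K)$ is empty, all that we need to know about $\nu$ is that it restricts
to the class defined in the Introduction over any finite extension of $K$ where
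$C$ has a point.

\begin{proof}[Proof of Theorem~\ref{th:out}]
A finite extension of $K$ replaces the closure of the Galois image in each
$\Out\p_m$ by a subgroup of finite index, and it induces an injection on Galois
cohomology with coefficients in $L/H$. Since $M_m$ and $\GSp$ are connected, it
affects none of the three statements. So we may choose $\xi\in C(K)$.

Put $G_m'=G_m\cdot\Inn\p_m$. Statement (i) says that $M_m\subseteq G'_m$ for all
$m$, and (ii) says this for $m=2$. Pushing $\xi$ around loops in $S$ shows that
$\Inn\p_m\subseteq M_m$, so $G_m'$ normalizes $M_m$. As before, each of the three
statements implies that $G_1=\GSp$, so we assume this. By
Proposition~\ref{prop:radical} and Lemma~\ref{lem:lift}, both (i) and (ii) are
then equivalent to $L\subseteq G_2'$. By Section~\ref{sec:linear},
$G_2'\cap E=R+q\wedge H$. By Lemma~\ref{lem:kummer}, this contains $L$ if and
only if $\nu\neq0$.
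\end{proof}

\end{document}
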